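\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\dom{\mathrm{dom}\,}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=15pt
\allowdisplaybreaks

\title{Lie-Trotter formula without semiboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H_1,\dots,H_m$ be arbitrary self-adjoint operators and let $G$ be the Karcher geometric
mean with weights $w_i$. We show that $G(e^{-pH_1},\dots,e^{-pH_m})^{1/p}$ converges strongly as
$p\searrow0$ if and only if the quadratic form of $\sum w_iH_i$ is bounded below on
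$\bigcup_{p>0}\bigcap_i\dom e^{pH_i}$, and that the limit is then given by the semigroup of this
form. The summands need not be semibounded. The formula applies, for example, to the attractive
Coulomb and critical Hardy potentials, for which the Trotter product is not defined, and $G$ is
the largest mean for which it holds. For two lower bounded operators we find the limit for every
Kubo-Ando mean. It can differ from the semigroup of Kato's form sum, which settles a question
recorded by Audenaert and Hiai.
\end{abstract}

\section{Introduction}

Let $H$ and $K$ be lower bounded self-adjoint operators on a Hilbert space $\cH$, and let
$H\dot+K$ be their form sum. Kato's extension \cite{Ka} of Trotter's theorem \cite{Tr}, in the
symmetric form of \cite[Theorem 3.6]{Hi1}, states that
\begin{equation}\label{F-1.1}
\lim_{p\searrow0}(e^{-pH/2}e^{-pK}e^{-pH/2})^{t/p}=e^{-t(H\dot+K)},\qquad t>0,
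\end{equation}
in the strong operator topology. Here and below a self-adjoint operator may be improper, that is,
self-adjoint in a closed subspace only, and its semigroup is taken to be $0$ on the orthogonal
complement of that subspace.

The product in \eqref{F-1.1} can be replaced by an operator mean $\sigma$ in the sense of Kubo
and Ando \cite{KA}. Suppose that the representing function $f$ of $\sigma$ has
$\alpha:=f'(1)\in(0,1)$. Hiai \cite[Theorem 4.11]{Hi1} proved that
\begin{equation}\label{F-1.2}
\lim_{p\searrow0}(e^{-pH}\,\sigma\,e^{-pK})^{t/p}=e^{-t((1-\alpha)H\dot+\alpha K)},\qquad t>0,
\end{equation}
when $H$ is bounded and $K$ is lower bounded. Later work treats positive semidefinite matrices
\cite{AuH,Hi2}, and more general means when the $H$'s are bounded \cite{HL,HwK,HSW}. In their
study of the opposite limit $p\to\infty$, Audenaert and Hiai \cite[Section 1]{AuH} record as an
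open question whether \eqref{F-1.2} holds for two unbounded, lower bounded operators.

A more basic restriction is shared by \eqref{F-1.1} and \eqref{F-1.2}: each summand has to be
bounded below, although the right-hand side only asks this of the sum. The hydrogen atom,
$H=-\Delta$ and $K=-1/|x|$ on $L^2(\bR^3)$, is already excluded. In fact the domain of
$e^{-pK}e^{-pH}$ is then $\{0\}$, because a non-zero analytic function cannot vanish to infinite
order at the origin. The usual remedies are to replace $e^{-pK}$ by another function of $K$, as
in \cite{BL}, or to assume that $e^{-K}$ is integrable and $e^{-tH}$ hypercontractive, as in
\cite{SH}.

The aim of this paper is to show that the geometric mean removes this restriction altogether.
Let $H_1,\dots,H_m$ be any self-adjoint operators, and let $G$ be the Karcher mean with weights
$w_1,\dots,w_m$. For $m=2$ this is the weighted geometric mean $\#_\alpha$. Put
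\begin{equation}\label{F-1.3}
\cD:=\bigcup_{p>0}\bigcap_{i=1}^m\dom e^{pH_i},\qquad
\ell[\xi]:=\sum_{i=1}^mw_iH_i[\xi]\quad(\xi\in\cD),
\end{equation}
where $H_i[\xi]\in[-\infty,\infty)$ is the expectation of $H_i$ in $\xi$. For lower bounded
operators $\cD$ is the space of common analytic vectors. We prove that if $\ell$ is bounded
below, then the mean of the possibly unbounded operators $e^{-pH_i}$ is bounded, and
\begin{equation}\label{F-1.4}
\lim_{p\searrow0}G(e^{-pH_1},\dots,e^{-pH_m})^{t/p}=e^{-tL},\qquad t>0,
\end{equation}
where $L$ is the self-adjoint operator associated with $\ell$. No density, closability or
relative bound is assumed. If $\ell$ is not bounded below, the norms on the left tend to infinity.

The appearance of $\cD$ in place of the form domain also answers the question about
\eqref{F-1.2}. For lower bounded $H,K$ and every $\sigma$ other than the arithmetic mean, the
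limit in \eqref{F-1.2} exists and equals $e^{-tL}$. So \eqref{F-1.2} is true exactly when $\cD$
is a form core. It is true for the harmonic oscillator, but for $H=-d^2/dx^2$ and $K=x^4$ the
limit is $0$.

The known proofs for means of bounded operators squeeze the mean between the harmonic and the
arithmetic mean. The second bound is useless when the $e^{-pH_i}$ are unbounded. We start instead
from the implication
$$
\sum_iw_i\log B_i\le0\ \Longrightarrow\ G(B_1,\dots,B_m)\le I
$$
for bounded invertible $B_i>0$, due to Ando \cite{An} and Ando and Hiai \cite{AH} for $m=2$, and
to Yamazaki \cite{Ya} for the Karcher mean. We prove that for non-invertible $B_i$ it is enough
to test the hypothesis on $\cD$. The main step is then to apply this to rank one perturbations of
the $e^{-pH_i}$, which turns a norm bound into a bound for the resolvent. The final passage from
resolvents to semigroups is the standard one of Chernoff \cite{Ch}.

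Section \ref{sec2} proves \eqref{F-1.4}. Section \ref{sec3} gives the accompanying
log-majorization and the convergence in trace norm. In Section \ref{sec4} we show that $G$ is the
largest mean satisfying \eqref{F-1.4}, and we determine the limit in \eqref{F-1.2}. Section
\ref{sec5} treats Schr\"odinger operators, where the limit is either the Schr\"odinger semigroup
or $0$. A lemma used there is proved in the appendix.

\section{Limit of $G(e^{-pH_1},\dots,e^{-pH_m})^{1/p}$ as $p\searrow0$ \label{sec2}}

As $H$ runs over the possibly improper self-adjoint operators, $A=e^{-H}$ runs over all positive
self-adjoint operators on $\cH$. With the spectral measure $E_A$ of $A$ we write
$$
f(A)[\xi]:=\int_{[0,\infty)}f(\lambda)\,d\|E_A(\lambda)\xi\|^2,\qquad H[\xi]:=-(\log A)[\xi],
$$
whenever the integral exists in $[-\infty,\infty]$. Here $0^{-p}=\infty$ and $\log0=-\infty$.
For bounded $B\ge0$ we have
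\begin{equation}\label{F-2.1}
B^{-1}[\xi]=\sup_{\zeta\in\cH}\{2\Re\<\xi,\zeta\>-B[\zeta]\}.
\end{equation}
Hence $B\le C$ implies $C^{-1}[\xi]\le B^{-1}[\xi]$, and the rank one operator $\xi\xi^*$
satisfies $\xi\xi^*\le cB$ (with $c>0$) if and only if $B^{-1}[\xi]\le c$.

Fix weights $w_1,\dots,w_m>0$ with sum $1$. By a \emph{mean} we understand a map $M$ on
$m$-tuples of bounded invertible positive operators which is monotone in each variable,
satisfies $M(sB_1,\dots,sB_m)=sM(B_1,\dots,B_m)$ for $s>0$, and obeys
\begin{equation}\label{F-2.2}
\Bigl(\sum_iw_iB_i^{-1}\Bigr)^{-1}\le M(B_1,\dots,B_m)\le\sum_iw_iB_i.
\end{equation}
A Kubo-Ando mean with $f'(1)=\alpha\in(0,1)$ is a mean with weights $(1-\alpha,\alpha)$. The
Karcher mean $G(B_1,\dots,B_m)$ is the unique invertible positive solution $X$ of
\begin{equation}\label{F-2.3}
\sum_iw_i\log(X^{-1/2}B_iX^{-1/2})=0.
\end{equation}
By \cite{LL} it is a mean, it equals $\prod_iB_i^{w_i}$ for commuting $B_i$, it is invariant
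under congruences, and it is jointly concave. In particular it is superadditive.

We extend a mean in two monotone steps. For bounded $B_i\ge0$ we take, as usual, the decreasing
strong limit of $M(B_1+\eps I,\dots,B_m+\eps I)$ as $\eps\searrow0$. Monotonicity, homogeneity
and the superadditivity of $G$ are preserved. For unbounded $A_i\ge0$ we put
$A_i\wedge R:=\min\{A_i,R\}$ and
\begin{equation}\label{F-2.4}
M(A_1,\dots,A_m)[\xi]:=\lim_{R\nearrow\infty}M(A_1\wedge R,\dots,A_m\wedge R)[\xi].
\end{equation}
If the norms on the right stay bounded, \eqref{F-2.4} defines a bounded operator, which is their
strong limit. Otherwise we set $\|M(A_1,\dots,A_m)\|:=\infty$. See \cite{HK} for related
extensions of Kubo-Ando means.

From now on $H_1,\dots,H_m$ are arbitrary self-adjoint operators, and
$$
A_i:=e^{-H_i},\qquad M_p:=M(A_1^p,\dots,A_m^p).
$$
The space in \eqref{F-1.3} is
$$
\cD=\cD(A_1,\dots,A_m)=\{\xi:\ \mbox{for some $p>0$,}\ A_i^{-p}[\xi]<\infty\ \mbox{for all $i$}\}.
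$$
The condition persists when $p$ decreases, so $\cD$ is a linear subspace. Let $\cH_0$ be its
closure and
$$
\ell_0:=\inf\{\ell[\xi]:\xi\in\cD,\ \|\xi\|=1\}\in[-\infty,\infty].
$$

Suppose that $\ell_0>-\infty$. Then every $H_i[\xi]$ is finite on $\cD$, and $\ell$ is a quadratic
form. Choose $c$ with $\ell_0+c\ge1$, and let $\cK$ be the completion of $\cD$ in the norm
$(\ell[\xi]+c\|\xi\|^2)^{1/2}$. The inclusion of $\cD$ extends to a contraction $J:\cK\to\cH$, and
$T:=JJ^*$ is a positive contraction with support $\cH_0$. The \emph{operator associated with}
$\ell$ is the self-adjoint operator $L:=T^{-1}-c$ in $\cH_0$. It does not depend on $c$, and
$L[\xi]\le\ell[\xi]$ on $\cD$. If $\ell$ is closable, $L$ is the operator of its closure. In
general it is the operator of the largest closable form below $\ell$; see \cite{Si1,AtE}.

Adding a constant $c$ to every $H_i$ adds $c$ to $L$ and multiplies $M_p$ by $e^{-cp}$. So when
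$\ell_0>-\infty$ we may always arrange that $\ell_0\ge1$, and then we take $c=0$.

\begin{lemma}\label{L-2.1}
For every mean $M$ and every $\xi\in\cD$,
$$
\limsup_{p\searrow0}{\|\xi\|^2-M_p[\xi]\over p}\le\ell[\xi].
$$
\end{lemma}

\begin{proof}
Let $B_i:=(A_i^p\wedge R)+\eps I$ and $Y:=M(B_1,\dots,B_m)$. By \eqref{F-2.2},
$$
I-Y\le Y^{-1}-I\le\sum_iw_i(B_i^{-1}-I),
$$
and $B_i^{-1}[\xi]\le A_i^{-p}[\xi]+\|\xi\|^2/R$. Letting $\eps\searrow0$ and then
$R\nearrow\infty$ gives
$$
{\|\xi\|^2-M_p[\xi]\over p}\le\sum_iw_i{A_i^{-p}[\xi]-\|\xi\|^2\over p}.
$$
The right-hand side is finite for small $p$. It decreases to $\ell[\xi]$ as $p\searrow0$, since
$(\lambda^{-p}-1)/p$ decreases to $-\log\lambda$.
\end{proof}

The next lemma is the form of the Ando-Hiai-Yamazaki inequality that we need. It does not follow
from the invertible case by passing to the limit, because that would lose the restriction to
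$\cD$. The comparison with $\sum_iw_iX\,\#_t\,B_i$ in its proof comes from the power means of Lim
and P\'alfia \cite{LP}.

\begin{lemma}\label{L-2.2}
Let $B_1,\dots,B_m\ge0$ be bounded, and assume that $X:=G(B_1,\dots,B_m)\ne0$. Every $\xi$ with
$X^{-1}[\xi]<\infty$ belongs to $\cD(B_1,\dots,B_m)$. If $\xi_n$ are unit vectors with
$X[\xi_n]\to\|X\|$ and $\sup_nX^{-1}[\xi_n]<\infty$, then
\begin{equation}\label{F-2.5}
\log\|X\|\le\liminf_{n\to\infty}\sum_iw_i(\log B_i)[\xi_n].
\end{equation}
In particular,
\begin{equation}\label{F-2.6}
\log\|X\|\le\sup\Bigl\{\sum_iw_i(\log B_i)[\xi]:\xi\in\cD(B_1,\dots,B_m),\ \|\xi\|=1\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $b\ge1$ with $B_j\le bI$ for all $j$. Replacing all variables but the $i$th by $bI$ shows
that $X\le bB_i^{w_i}$. Hence
\begin{equation}\label{F-2.7}
B_i^{-w_i}[\xi]\le bX^{-1}[\xi],\qquad\xi\in\cH,
\end{equation}
which proves the first assertion.

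Let $0<t<1$ and $X_\eps:=G(B_1+\eps I,\dots,B_m+\eps I)$. From \eqref{F-2.3} and
$y^t\ge1+t\log y$ we get
$$
X_\eps\le\sum_iw_i\,X_\eps\,\#_t\,(B_i+\eps I),
$$
where $C\,\#_t\,B=C^{1/2}(C^{-1/2}BC^{-1/2})^tC^{1/2}$. The Kubo-Ando mean $\#_t$ is monotone and
continuous under decreasing strong limits. Letting $\eps\searrow0$ first, and using $X\le\|X\|I$
afterwards, we obtain
\begin{equation}\label{F-2.8}
X\le\sum_iw_i\,X\,\#_t\,B_i\le\|X\|^{1-t}\sum_iw_iB_i^t.
\end{equation}
For $0<\lambda\le b$ we have $\lambda^t\le1+t\log\lambda+bt^2(\log\lambda)^2$. By \eqref{F-2.7}
the numbers $(\log B_i)^2[\xi_n]$ are bounded in $n$. So \eqref{F-2.8} gives
$$
X[\xi_n]\le\|X\|^{1-t}\Bigl(1+t\sum_iw_i(\log B_i)[\xi_n]+Ct^2\Bigr)
$$
with $C$ independent of $n$ and $t$. Letting $n\to\infty$,
$$
{\|X\|^t-1\over t}\le\liminf_{n\to\infty}\sum_iw_i(\log B_i)[\xi_n]+Ct,
$$
and $t\searrow0$ yields \eqref{F-2.5}. For \eqref{F-2.6}, take $\xi_n$ in the spectral subspace
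of $X$ for $[(1-2^{-n})\|X\|,\|X\|]$.
\end{proof}

We now perturb all the variables by the same rank one operator.

\begin{lemma}\label{L-2.3}
Assume that $\ell_0\ge1$. Let $\eta\in\cD$ and $0<\theta<1$ be such that
$$
|\<\eta,\xi\>|^2\le\theta^2\ell[\xi],\qquad\xi\in\cD.
$$
Then $G(A_1^p,\dots,A_m^p)+p\,\eta\eta^*\le I$ for all sufficiently small $p>0$.
\end{lemma}

\begin{proof}
Define
$$
\kappa(\lambda):=\int_0^\infty\Bigl({1\over\lambda+s}-{1\over1+s}\Bigr)^2ds,\qquad\lambda>0.
$$
This function is continuous and increasing on $[1,\infty)$, it is continuous at $1$ with
$\kappa(1)=0$, and $\kappa(\lambda)\le1+\lambda^{-1}$. Choose $p_0$ with
$A_i^{-p_0}[\eta]<\infty$ for all $i$. For $p\le p_0$ we have
$\kappa(\lambda^p)\le2+\lambda^{-p_0}$, so $\kappa(A_i^p)[\eta]\to0$ as $p\searrow0$ by dominated
convergence. Fix $p\le p_0$ so small that
\begin{equation}\label{F-2.9}
\kappa(A_i^p)[\eta]\le(1-\theta)^2,\qquad1\le i\le m.
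\end{equation}

Let $R\ge1$, and put
$$
B_i:=A_i^p\wedge R,\qquad B_i':=B_i+p\,\eta\eta^*.
$$
Since $B_i^{-1}[\eta]<\infty$, we have $B_i\le B_i'\le CB_i$ for some constant $C$. By the
L\"owner-Heinz inequality the same kind of bound holds for all powers in $(0,1]$. Therefore
$$
\cD(B_1',\dots,B_m')=\cD(B_1,\dots,B_m)=\cD.
$$

Let $\xi\in\cD$. We use $\log\lambda=\int_0^\infty((1+s)^{-1}-(\lambda+s)^{-1})\,ds$ and the
formula for the resolvent of a rank one perturbation to get
\begin{align*}
(\log B_i')[\xi]-(\log B_i)[\xi]
&=\int_0^\infty{p\,|\<(B_i+s)^{-1}\eta,\xi\>|^2\over1+p\,(B_i+s)^{-1}[\eta]}\,ds\\
&\le p\int_0^\infty|\<(B_i+s)^{-1}\eta,\xi\>|^2\,ds.
\end{align*}
Compare $(B_i+s)^{-1}\eta$ with $(1+s)^{-1}\eta$. By Minkowski's inequality in $L^2(ds)$, the
square root of the last integral is at most
$$
|\<\eta,\xi\>|+\kappa(B_i)[\eta]^{1/2}\,\|\xi\|.
$$
We have $\kappa(B_i)[\eta]\le\kappa(A_i^p)[\eta]$ because $R\ge1$. So by \eqref{F-2.9} and
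$\|\xi\|^2\le\ell[\xi]$, this is at most $\ell[\xi]^{1/2}$. Since
$(\log B_i)[\xi]\le-pH_i[\xi]$, we conclude that
$$
\sum_iw_i(\log B_i')[\xi]\le-p\,\ell[\xi]+p\,\ell[\xi]=0,\qquad\xi\in\cD.
$$
Now \eqref{F-2.6} gives $G(B_1',\dots,B_m')\le I$. By superadditivity,
$$
G(B_1,\dots,B_m)+p\,\eta\eta^*\le G(B_1',\dots,B_m')\le I,
$$
and it remains to let $R\nearrow\infty$.
\end{proof}

The last lemma reduces the convergence to a single inequality.

\begin{lemma}\label{L-2.4}
Let $M$ be a mean. Assume that $\ell_0\ge1$ and $M_p\le e^{-p}I$ for all $p>0$, and put
$S_p:=(I-M_p)/p$. If
\begin{equation}\label{F-2.10}
\limsup_{p\searrow0}S_p^{-1}[\eta]\le T[\eta],\qquad\eta\in\cH,
\end{equation}
then $M_p^{t/p}\to e^{-tL}$ strongly as $p\searrow0$, uniformly for $t$ in compact subsets of
$(0,\infty)$.
\end{lemma}

\begin{proof}
For $p\le1$ we have ${1\over2}I\le S_p\le p^{-1}I$. Thus, for $\eta\in\cH$ and $\xi\in\cD$,
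$$
{1\over2}\|S_p^{-1}\eta-\xi\|^2\le S_p[S_p^{-1}\eta-\xi]
=S_p^{-1}[\eta]-2\Re\<\eta,\xi\>+S_p[\xi].
$$
By \eqref{F-2.10} and Lemma \ref{L-2.1}, the upper limit of the right-hand side is at most
$$
T[\eta]-2\Re\<\eta,\xi\>+\ell[\xi]=\|J^*\eta-\xi\|_\cK^2.
$$
Also $\|T\eta-\xi\|\le\|J^*\eta-\xi\|_\cK$. As $\cD$ is dense in $\cK$, it follows that
$S_p^{-1}\to T$ strongly.

The functions $y\mapsto e^{-t/y}$, with value $0$ at $y=0$ and with $t$ in a compact subset of
$(0,\infty)$, form a compact subset of $C[0,2]$. Hence $e^{-tS_p}\to e^{-tL}$ strongly, uniformly
in such $t$. Finally,
$$
0\le e^{-tx}-(1-px)^{t/p}\le p/t,\qquad0\le x\le1/p,\quad p\le t,
$$
so that $\|e^{-tS_p}-M_p^{t/p}\|\le p/t$.
\end{proof}

We can now prove our main theorem. For the harmonic mean it is essentially the monotone
convergence theorem for forms \cite{Si1}; the substance lies in the case $M=G$.

\begin{thm}\label{T-2.5}
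Let $H_1,\dots,H_m$ be arbitrary self-adjoint operators. Let $M$ be the Karcher mean $G$, or any
mean with $M\le G$, and let $M_p=M(e^{-pH_1},\dots,e^{-pH_m})$. Then
\begin{equation}\label{F-2.11}
\|M_p\|\le e^{-p\ell_0}\quad(p>0),\qquad\lim_{p\searrow0}\|M_p\|^{1/p}=e^{-\ell_0}.
\end{equation}
The strong limit of $M_p^{1/p}$ as $p\searrow0$ exists if and only if $\ell_0>-\infty$. In this
case
$$
\lim_{p\searrow0}M(e^{-pH_1},\dots,e^{-pH_m})^{t/p}=e^{-tL}
$$
strongly, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{L-2.2} to $B_i=A_i^p\wedge R$. It shows that $G(B_1,\dots,B_m)$ is supported in
$\cH_0$ and has norm at most $e^{-p\ell_0}$. Letting $R\nearrow\infty$, the same is true of $M_p$.
If $\xi\in\cD$ is a unit vector and $a>\ell[\xi]$, Lemma \ref{L-2.1} gives $\|M_p\|\ge1-ap$ for
small $p$. This proves \eqref{F-2.11}. If $\ell_0=-\infty$, then strong convergence is impossible
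by the uniform boundedness principle.

Let $\ell_0>-\infty$. We may assume that $\ell_0\ge1$, and then we only have to verify
\eqref{F-2.10}. Take $\eta\in\cD$ and $a>T[\eta]$. For $\xi\in\cD$,
$$
|\<\eta,\xi\>|^2=|\<J^*\eta,\xi\>_\cK|^2\le T[\eta]\,\ell[\xi].
$$
So Lemma \ref{L-2.3} applies to $a^{-1/2}\eta$. As $M\le G$, it gives $\eta\eta^*\le aS_p$ for
small $p$, which means that $S_p^{-1}[\eta]\le a$. Thus \eqref{F-2.10} holds on $\cD$, and hence
on $\cH_0$, because $\|S_p^{-1}\|\le2$ for $p\le1$. The subspace $\cH_0$ reduces $S_p$ and $T$,
and on $\cH_0^\perp$ we have $S_p^{-1}=pI$ and $T=0$. Therefore \eqref{F-2.10} holds on $\cH$.
\end{proof}

The simplest application is to negative form perturbations, including those of relative bound
one. Here $\#=\#_{1/2}$.

\begin{cor}\label{C-2.6}
Let $H$ and $V$ be densely defined positive self-adjoint operators, and assume that
$V[\xi]\le H[\xi]+c\|\xi\|^2$ on $\dom H^{1/2}$ for some $c$. Let $H-V$ denote the operator
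associated with the form $H[\xi]-V[\xi]$ on $\dom H^{1/2}$. Then
$$
\lim_{p\searrow0}(e^{-pH}\,\#\,e^{pV})^{2t/p}=e^{-t(H-V)},\qquad t>0,
$$
in the strong operator topology.
\end{cor}

\begin{proof}
For the pair $(H,-V)$ we have $\cD=\bigcup_{p>0}\dom e^{pH}$. This is dense in $\dom H^{1/2}$ for
the graph norm, and the form is continuous in that norm. So both domains have the same completion
$\cK$, and $2L=H-V$.
\end{proof}

\section{Log-majorization and trace norm convergence \label{sec3}}

For a bounded operator $X\ge0$ let
$$
\mu_j(X):=\sup_{\dim\mathcal{E}=j}\ \min\{X[\xi]:\xi\in\mathcal{E},\ \|\xi\|=1\}.
$$
These are the eigenvalues above the essential spectrum, followed by its maximum. The next
proposition extends the complementary Golden-Thompson inequality of Hiai and Petz \cite{HP}, and
its log-majorization form \cite{AH,HL}, to arbitrary self-adjoint operators.

\begin{prop}\label{P-3.1}
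Let $M\le G$ and $\ell_0>-\infty$. Then for all $p>0$ and $k\le\dim\cH$,
$$
\prod_{j=1}^k\mu_j(M_p^{1/p})\le\prod_{j=1}^k\mu_j(e^{-L}).
$$
\end{prop}

\begin{proof}
Each $\mu_j$ is monotone and continuous along increasing strong limits. So it suffices to
consider $X:=G(B_1,\dots,B_m)$ with $B_i=A_i^p\wedge R$ in place of $M_p$, and we may assume that
$\mu_k(X)>0$. The antisymmetric tensor powers satisfy
$$
X^{\wedge k}=G(B_1^{\wedge k},\dots,B_m^{\wedge k}).
$$
For invertible variables this follows from \eqref{F-2.3}, since $\log(Y^{\wedge k})$ depends
linearly on $\log Y$. The general case follows from
$B^{\wedge k}+\eps^kI\le(B+\eps I)^{\wedge k}\le B^{\wedge k}+C\eps I$ for $0<\eps\le1$.

By the spectral theorem there are orthonormal sets $\{\xi_1^{(n)},\dots,\xi_k^{(n)}\}$ in the
spectral subspace of $X$ for $[\mu_k(X)/2,\infty)$ such that
$\|(X-\mu_j(X))\xi_j^{(n)}\|\to0$ for each $j$. They lie in $\cD$ by Lemma \ref{L-2.2}. The vectors
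$\xi_1^{(n)}\wedge\dots\wedge\xi_k^{(n)}$ satisfy the hypothesis of \eqref{F-2.5} for
$X^{\wedge k}$, whose norm is $\prod_{j\le k}\mu_j(X)$. Hence
$$
\sum_{j=1}^k\log\mu_j(X)
\le\liminf_{n\to\infty}\sum_{j=1}^k\sum_iw_i(\log B_i)[\xi_j^{(n)}]
\le-p\,\limsup_{n\to\infty}\sum_{j=1}^k\ell[\xi_j^{(n)}].
$$
Since $\ell[\xi]\ge L[\xi]$, Ky Fan's minimum principle shows that the last expression is at most
$p\sum_{j\le k}\log\mu_j(e^{-L})$.
\end{proof}

\begin{cor}\label{C-3.2}
Let $M\le G$, $\ell_0>-\infty$ and $t>0$. Then $\Tr M_p^{t/p}\le\Tr e^{-tL}$ for all $p>0$. If
$e^{-tL}$ is of trace class, then $M_p^{t/p}\to e^{-tL}$ in the trace norm.
\end{cor}

\begin{proof}
The inequality follows from Proposition \ref{P-3.1}, as weak log-majorization implies weak
majorization of every positive power. The trace is lower semicontinuous under strong convergence,
so $\Tr M_p^{t/p}\to\Tr e^{-tL}$. Strong convergence of positive operators, together with
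convergence of their traces to a finite trace of the limit, implies convergence in trace norm
\cite[Theorem 2.19]{Si3}.
\end{proof}

\section{Extension to other operator means \label{sec4}}

We first show that the condition $M\le G$ in Theorem \ref{T-2.5} is necessary. The reduction at
the start of the proof is the one used in \cite{LP,Ya} to characterize the Karcher mean.

\begin{prop}\label{P-4.1}
Let $M$ be a mean, defined on every Hilbert space, which respects direct sums and satisfies
$M(CB_1C^*,\dots,CB_mC^*)=CM(B_1,\dots,B_m)C^*$ for invertible $C$. If $M\le G$ fails, then there
are self-adjoint $H_1,\dots,H_m$ such that $\cD$ is dense, $\ell=0$, and
$\limsup_{p\searrow0}\|M_p\|^{1/p}=\infty$.
\end{prop}

\begin{proof}
By congruence invariance there are invertible $B_i$ with $G(B_1,\dots,B_m)=I$ and
$r:=\|M(B_1,\dots,B_m)\|>1$. By \eqref{F-2.3} the operators $K_i:=-\log B_i$ satisfy
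$\sum_iw_iK_i=0$. Let $H_i:=\bigoplus_{n\ge1}nK_i$. Then $\cD$ is dense. In each summand the
weighted sum of the positive parts equals that of the negative parts, so $\ell=0$ on $\cD$. For
$p=1/n$ the $n$th summand of $M_p$ is $M(B_1,\dots,B_m)$, and therefore $\|M_p\|^{1/p}\ge r^n$.
\end{proof}

Thus a Kubo-Ando mean satisfies the conclusion of Theorem \ref{T-2.5} if and only if
$f(x)\le x^\alpha$ for all $x>0$.

For lower bounded operators many more means are allowed. In this case $\ell$ is the restriction
to $\cD$ of the closed form of $w_1H_1\dot+\cdots\dot+w_mH_m$. So $\cK$ is the closure of $\cD$
in the domain of that form, and $L$ is the operator of the form restricted to $\cK$.

\begin{thm}\label{T-4.2}
Let $M$ be a mean for which there is a $c\in(0,1]$ such that
\begin{equation}\label{F-4.1}
I-M(B_1,\dots,B_m)\ge c\,\Bigl(I-\Bigl(\sum_iw_iB_i^{-c}\Bigr)^{-1}\Bigr)
\end{equation}
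for all invertible positive contractions $B_i$. Then for all lower bounded $H_1,\dots,H_m$ we have
$M_p^{t/p}\to e^{-tL}$ strongly as $p\searrow0$, uniformly for $t$ in compact subsets of
$(0,\infty)$.
\end{thm}

\begin{proof}
We may assume that $H_i\ge1$. Then $\ell_0\ge1$ and $M_p\le\sum_iw_iA_i^p\le e^{-p}I$, so it is
enough to verify \eqref{F-2.10}. Fix $\eta$ and put $u_p:=S_p^{-1}\eta$. Both $\|u_p\|$ and
$S_p[u_p]=S_p^{-1}[\eta]$ are bounded for $p\le1$. In what follows $p$ tends to $0$ along a
sequence on which $S_p^{-1}[\eta]$ tends to its upper limit and $u_p$ converges weakly to some $u$.

For $p\le q$ we have $S_p\ge\sum_iw_i(I-A_i^p)/p\ge\sum_iw_i(I-A_i^q)/q$. Weak lower
semicontinuity, followed by $q\searrow0$, gives
\begin{equation}\label{F-4.2}
\sum_iw_iH_i[u]\le\lim S_p[u_p].
\end{equation}

Next we show that $u\in\cK$. Let $Y$ be the weighted harmonic mean of $A_1^{cp},\dots,A_m^{cp}$.
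It is a positive contraction, and by \eqref{F-2.1} and monotone convergence,
$$
Y^{-1}[\xi]=\sum_iw_iA_i^{-cp}[\xi],\qquad\xi\in\cH.
$$
Apply \eqref{F-4.1} to $B_i=A_i^p+\eps I$, note that $B_i^c\le A_i^{cp}+\eps^cI$, and let
$\eps\searrow0$. This gives $I-Y\le(p/c)S_p$. The vector $v_p:=Yu_p$ has
$Y^{-1}[v_p]=Y[u_p]<\infty$, so $v_p\in\cD$. Moreover,
\begin{align*}
\|u_p-v_p\|^2&\le(I-Y)[u_p]\le(p/c)S_p[u_p],\\
cp\,\ell[v_p]&\le Y^{-1}[v_p]-\|v_p\|^2=(Y-Y^2)[u_p]\le(p/c)S_p[u_p].
\end{align*}
Hence the $v_p$ are bounded in $\cK$ and converge weakly to $u$ in $\cH$. Therefore $u\in\cK$.

By \eqref{F-4.2} we now have
$$
\lim S_p^{-1}[\eta]=\lim\bigl(2\Re\<\eta,u_p\>-S_p[u_p]\bigr)
\le2\Re\<J^*\eta,u\>_\cK-\|u\|_\cK^2\le T[\eta],
$$
which is \eqref{F-2.10}.
\end{proof}

Condition \eqref{F-4.1} holds for every mean that equals $\prod_iB_i^{w_i}$ on commuting
variables, such as the Ando-Li-Mathias mean \cite{ALM}. Indeed, with $c=\min_iw_i$, monotonicity
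gives $M(B_1,\dots,B_m)\le B_i^c$ for contractions. Taking inverses and averaging over $i$ gives
\eqref{F-4.1}. For two variables we obtain the complete answer to the question in \cite{AuH}.

\begin{cor}\label{C-4.3}
Let $\sigma$ be a Kubo-Ando mean with $\alpha=f'(1)\in(0,1)$, other than the weighted arithmetic
mean. For all lower bounded $H,K$,
$$
\lim_{p\searrow0}(e^{-pH}\,\sigma\,e^{-pK})^{t/p}=e^{-tL},\qquad t>0,
$$
in the strong operator topology, where $L$ is the operator of the closure of
$(1-\alpha)H[\xi]+\alpha K[\xi]$ on the common analytic vectors of $H$ and $K$. In particular,
\eqref{F-1.2} holds if and only if these vectors are a form core for $H\dot+K$.
\end{cor}

\begin{proof}
Write $A\,!_\lambda\,B:=((1-\lambda)A^{-1}+\lambda B^{-1})^{-1}$. By \cite{KA} there is a
probability measure $\nu$ on $[0,1]$ with $A\,\sigma\,B=\int A\,!_\lambda\,B\,d\nu(\lambda)$. As
$\sigma$ is not arithmetic, $\nu([\delta,1-\delta])>0$ for some $\delta>0$. For invertible
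positive contractions $A,B$ and $\lambda\in[\delta,1-\delta]$,
$$
(A\,!_\lambda\,B)^{-1}-I\ge\delta\bigl((A\,!_\alpha\,B)^{-1}-I\bigr).
$$
The function $\varphi(x)=x/(1+x)$ is operator monotone and
$\varphi(\delta x)\ge\delta\varphi(x)$. Therefore
$I-A\,!_\lambda\,B\ge\delta(I-A\,!_\alpha\,B)$. With $c:=\delta\,\nu([\delta,1-\delta])$ we get
$$
I-A\,\sigma\,B\ge c\,(I-A\,!_\alpha\,B)\ge c\,(I-A^c\,!_\alpha\,B^c),
$$
and Theorem \ref{T-4.2} applies. The last assertion holds because a closed form is determined by
its semigroup.
\end{proof}

If $H$ is bounded, then $\cD$ consists of the analytic vectors of $K$, and we recover Hiai's
theorem. For the arithmetic mean, $S_p$ increases to the form sum as $p\searrow0$, so
\eqref{F-1.2} always holds. The next section shows that this is the only Kubo-Ando mean for which
it always holds.

\section{Limit of $(e^{p\Delta}\,\#\,e^{-pV})^{2/p}$ as $p\searrow0$ \label{sec5}}

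Let $\cH=L^2(\bR^d)$, and let $V=V_+-V_-$ be a real measurable function such that
\begin{equation}\label{F-5.1}
\int V_-|f|^2\,dx\le\|\nabla f\|^2+c\|f\|^2,\qquad f\in H^1(\bR^d),
\end{equation}
for some $c$. Let $\cQ$ be the Hilbert space of all $f\in H^1(\bR^d)$ with
$V_+^{1/2}f\in L^2(\bR^d)$. The form $\|\nabla f\|^2+\int V|f|^2\,dx$ is continuous and bounded
below on $\cQ$, and $-\Delta+V$ denotes the associated operator. For the pair $(-\Delta,V)$, the
space $\cD$ consists of those $f\in L^2(\bR^d)$ for which
$$
\int e^{p|k|^2}|\widehat f(k)|^2\,dk+\int e^{pV(x)}|f(x)|^2\,dx<\infty
$$
for some $p>0$. It is contained in $\cQ$ and depends only on $V_+$.

Whether $\cD$ is trivial is a question about the uncertainty principle. For $V=|x|^a$ in one
dimension the answer is classical \cite{Mo}. The next lemma, proved in Appendix A, handles
arbitrary $V$.

\begin{lemma}\label{L-5.1}
Assume that $\cD\ne\{0\}$. Then:
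\begin{itemize}
\item[(a)] every $x_0\in\bR^d$ has a neighborhood on which $e^{pV}$ is integrable for some $p>0$;
\item[(b)] $\cD$ is dense in $\cQ$;
\item[(c)] $\int_{|x|\le R}V_+\,dx=O(R^{d+2})$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{thm}\label{T-5.2}
Under \eqref{F-5.1} exactly one of the following holds:
\begin{itemize}
\item[(i)] $(e^{p\Delta}\,\#\,e^{-pV})^{2t/p}\to e^{-t(-\Delta+V)}\ne0$ strongly as
$p\searrow0$, for every $t>0$;
\item[(ii)] $e^{p\Delta}\,\#\,e^{-pV}=0$ for every $p>0$.
\end{itemize}
Case (i) occurs if $\int e^{pV(x)-|x|^2}\,dx<\infty$ for some $p>0$, in particular if
$V(x)\le C(1+|x|^2)$. Case (ii) occurs if (a) or (c) of Lemma \ref{L-5.1} fails.
\end{thm}

\begin{proof}
If $\cD=\{0\}$, then $\ell_0=\infty$ and \eqref{F-2.11} gives (ii). Otherwise Lemma
\ref{L-5.1}\,(b) shows that $2L=-\Delta+V$, and Theorem \ref{T-2.5} gives (i). The integral
condition says that $e^{-|x|^2/2}\in\cD$. The last assertion follows from Lemma \ref{L-5.1}.
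\end{proof}

For example, (i) holds for the attractive Coulomb potential $V=-Z/|x|$ on $\bR^3$, for every
$Z>0$. It holds for the critical Hardy potential $V=-(d-2)^2/(4|x|^2)$ with $d\ge3$. There the
limit is the semigroup of the Friedrichs extension from $C_c^\infty(\bR^d\setminus\{0\})$, since
that space is dense in $H^1(\bR^d)$.

For a polynomial $V\ge0$, on the other hand, (i) holds if and only if the degree is at most two.
The repulsive potentials $V=|x|^{-a}$ with $a>0$ fall under (ii). When $V\ge0$ and (ii) holds,
Corollary \ref{C-4.3} shows that the limit in \eqref{F-1.2} is $0$ for every non-arithmetic
Kubo-Ando mean. Thus $H=-d^2/dx^2$ and $K=x^4$ is a counterexample to \eqref{F-1.2} for all these
means at once.

\appendix

\section{Proof of Lemma \ref{L-5.1}}

We may assume that $V=V_+$. By the Fourier inversion formula, every $f\in\cD$ lies in all Sobolev
spaces $H^n(\bR^d)$ and extends to an entire function with
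\begin{equation}\label{F-A.1}
|f(z)|\le Ce^{C|z|^2},\qquad z\in\bC^d.
\end{equation}
The space $\cD$ is invariant under complex conjugation and under multiplication by
$e^{\sqrt{-1}\,k\cdot x}$ for $k\in\bR^d$.

(a)\enspace We first show that $\cD$ is invariant under differentiation. Let $f\in\cD$ be real and
non-zero, and let $g:=\partial_jf$. The condition on $\widehat g$ is clear. Put
$\phi_\eps(y):=\int_0^y(\eps+|u|)^{-2/3}\,du$, so that $|\phi_\eps(y)|\le3|y|^{1/3}$. Integration
by parts and H\"older's inequality give
\begin{align*}
\int{|g|^{8/3}\over(\eps+|f|)^{2/3}}\,dx
&=\int|g|^{2/3}g\;\partial_j\phi_\eps(f)\,dx
=-{5\over3}\int|g|^{2/3}(\partial_jg)\,\phi_\eps(f)\,dx\\
&\le5\,\|g\|^{2/3}\|\partial_jg\|\,\|f\|^{1/3}.
\end{align*}
Letting $\eps\searrow0$ and noting that $f\ne0$ almost everywhere, we obtain for small $p$
$$
\int e^{pV/4}|g|^2\,dx
\le\Bigl(\int e^{pV}|f|^2\,dx\Bigr)^{1/4}\Bigl(\int|g|^{8/3}|f|^{-2/3}\,dx\Bigr)^{3/4}<\infty.
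$$
So $g\in\cD$. A non-zero analytic function has a non-vanishing derivative at every point. Hence
for every $x_0$ there is an $f\in\cD$ with $f(x_0)\ne0$, and (a) follows.

(b)\enspace For $f\in\cD$, the map $k\mapsto e^{\sqrt{-1}\,k\cdot x}f$ is continuous into $\cQ$,
with norm $O(1+|k|)$. Writing $\chi\in C_c^\infty(\bR^d)$ as a Fourier integral, we see that
$\chi f$ lies in the closure of $\cD$ in $\cQ$. By the proof of (a) and a partition of unity, this
closure contains $C_c^\infty(\bR^d)$. By (a) the potential $V\ge0$ is locally integrable, and so
$C_c^\infty(\bR^d)$ is dense in $\cQ$ by \cite{Si2}.

(c)\enspace Choose $f\in\cD$ with $f(0)=1$. Let $R\ge1$, let $\omega\in\bR^d$ be a unit vector,
and put $h(z):=f(z\omega)$ for $z\in\bC$. By \eqref{F-A.1} we have $|h|\le e^N$ on $|z|\le4R$,
where $N=C_1R^2$. By Jensen's formula, $h$ has at most $N/\log2$ zeros $a_j$ in $|z|<2R$.

Divide $h$ by the corresponding Blaschke factors of this disc. The quotient $h_0$ has no zeros
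in the disc, $|h_0|\le e^N$ there, and $|h_0(0)|\ge1$. Harnack's inequality for $N-\log|h_0|$
gives $\log|h_0|\ge-2N$ on $|z|\le R$. On this smaller disc the $j$th Blaschke factor has modulus
at least $|z-a_j|/(3R)$. With $\log^-y:=\max\{-\log y,0\}$ we obtain
$$
\int_0^R\log^-|h(r)|\,dr\le2NR+\sum_j\int_0^R\log{3R\over|r-a_j|}\,dr\le C_2R^3,
$$
where $C_2$ is independent of $\omega$ and $R$. In polar coordinates this gives
$$
\int_{|x|\le R}\log^-|f|\,dx=O(R^{d+2}).
$$
Finally, almost everywhere,
$$
pV=\log(e^{pV}|f|^2)-2\log|f|\le e^{pV}|f|^2+2\log^-|f|.
$$
The first term on the right is integrable for small $p$, and (c) follows.\qed

\begin{thebibliography}{99}

\bibitem{An}
T. Ando, On some operator inequalities, {\it Math. Ann.} {\bf 279} (1987), 157--159.

\bibitem{AH}
T. Ando and F. Hiai, Log majorization and complementary Golden-Thompson type inequalities,
{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

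\bibitem{ALM}
T. Ando, C.-K. Li and R. Mathias, Geometric means, {\it Linear Algebra Appl.} {\bf 385} (2004),
305--334.

\bibitem{AtE}
W. Arendt and A. F. M. ter Elst, Sectorial forms and degenerate differential operators,
{\it J. Operator Theory} {\bf 67} (2012), 33--72.

\bibitem{AuH}
K. M. R. Audenaert and F. Hiai, Anti Lie-Trotter formula, arXiv:1412.7905; published as
Reciprocal Lie-Trotter formula, {\it Linear Multilinear Algebra} {\bf 64} (2016), 1220--1235.

\bibitem{BL}
A. Bivar-Weinholtz and M. L. Lapidus, Product formula for resolvents of normal operators and the
modified Feynman integral, {\it Proc. Amer. Math. Soc.} {\bf 110} (1990), 449--460.

\bibitem{Ch}
P. R. Chernoff, Note on product formulas for operator semigroups, {\it J. Funct. Anal.} {\bf 2}
(1968), 238--242.

\bibitem{Hi1}
F. Hiai, Log-majorizations and norm inequalities for exponential operators, in {\it Linear
Operators}, Banach Center Publ. {\bf 38}, Warsaw, 1997, pp.~119--181.

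\bibitem{Hi2}
F. Hiai, Various inequalities between quasi-arithmetic mean and quasi-geometric type means for
matrices, arXiv:2508.20309.

\bibitem{HK}
F. Hiai and H. Kosaki, Connections of unbounded operators and some related topics: von Neumann
algebra case, arXiv:2101.01176.

\bibitem{HL}
F. Hiai and Y. Lim, Log-majorization and Lie-Trotter formula for the Cartan barycenter on
probability measure spaces, {\it J. Math. Anal. Appl.} {\bf 453} (2017), 195--211.

\bibitem{HP}
F. Hiai and D. Petz, The Golden-Thompson trace inequality is complemented, {\it Linear Algebra
Appl.} {\bf 181} (1993), 153--185.

\bibitem{HSW}
F. Hiai, Y. Seo and S. Wada, Ando-Hiai type inequalities for operator means and operator
perspectives, arXiv:1905.01929.

\bibitem{HwK}
J. Hwang and S. Kim, Lie-Trotter means of positive definite operators, {\it Linear Algebra Appl.}
{\bf 531} (2017), 268--280.

\bibitem{Ka}
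T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups,
in {\it Topics in Functional Analysis}, Academic Press, New York, 1978, pp.~185--195.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} {\bf 246} (1980),
205--224.

\bibitem{LL}
J. Lawson and Y. Lim, Karcher means and Karcher equations of positive definite operators,
{\it Trans. Amer. Math. Soc. Ser. B} {\bf 1} (2014), 1--22.

\bibitem{LP}
Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean, {\it J. Funct. Anal.} {\bf 262}
(2012), 1498--1514.

\bibitem{Mo}
G. W. Morgan, A note on Fourier transforms, {\it J. London Math. Soc.} {\bf 9} (1934), 187--192.

\bibitem{Si1}
B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence
theorems, {\it J. Funct. Anal.} {\bf 28} (1978), 377--385.

\bibitem{Si2}
B. Simon, Maximal and minimal Schr\"odinger forms, {\it J. Operator Theory} {\bf 1} (1979), 37--47.

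\bibitem{Si3}
B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, 2005.

\bibitem{SH}
B. Simon and R. H{\o}egh-Krohn, Hypercontractive semigroups and two dimensional self-coupled Bose
fields, {\it J. Funct. Anal.} {\bf 9} (1972), 121--180.

\bibitem{Tr}
H. F. Trotter, On the product of semi-groups of operators, {\it Proc. Amer. Math. Soc.} {\bf 10}
(1959), 545--551.

\bibitem{Ya}
T. Yamazaki, The Riemannian mean and matrix inequalities related to the Ando-Hiai inequality and
chaotic order, {\it Oper. Matrices} {\bf 6} (2012), 577--588.

\end{thebibliography}

\end{document}
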